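# How much can an expert gain by waiting? A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

An expert holds a private signal about a future value, and may publish one prediction at a time of his choice. Azar, Ban and Mansour reduced his problem to stopping $S_t^2/t$, where $S_t$ is a Gaussian random walk observed backwards from time $T$. They proved that the optimal expected reward is $2\log\log T$, up to explicit error terms.

We give a simpler proof, with the same constants and ranges of parameters. Our contributions are: (1) both bounds follow from comparing the expert with one explicit stream of payments, each by a one-step induction, with no partition of time and no maximal inequality, (2) the threshold form of the optimal policy follows from the same elementary lemma, and (3) as a by-product, the threshold has order $\sqrt{t\log\log t}$, as those authors conjectured.

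## 1 Introduction

Consider an analyst who knows more than the market about the price of an asset on its delivery date. He may speak once, and is paid for the improvement he brings to the market's forecast. If he happens to agree with the market today, he has little to sell, and may prefer to wait for a disagreement. But the longer he waits, the fewer opportunities remain.

### 1.1 The Expert's Dilemma

Azar, Ban and Mansour (2016) model the gap between the two forecasts, suitably scaled, by a Gaussian random walk $S_t$, where $t$ is the time left. Under the logarithmic market scoring rule, the expected payment for speaking at $t$ is an increasing affine function of $S_t^2/t$. Their main theorem (Proposition 5.1 and Corollary 5.1 of their paper) bounds $\Psi(T)$, the largest expected value of $S_t^2/t$ that a stopping rule can secure in $T$ periods.

### 1.2 Summary of Results

We compare the expert with an agent who makes no decisions. Fix a level $b>0$, and in every period $t$ pay this agent $1/t$ times the excess of $S_t^2/t$ over $b$. Each $S_t^2/t$ is distributed as $Z^2$, with $Z\sim N(0,1)$, so the agent's expected income is

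$$A=\Big(1+\frac12+\dots+\frac1T\Big)\,\mathbb E(Z^2-b)^+ . \tag{1}$$

We prove that, for every $T\ge1$ and $b>0$,

$$\frac{bA}{b+A}\ \le\ \Psi(T)\ \le\ (b+1)(A+1). \tag{2}$$

This explains the iterated logarithm. The income $A$ is roughly $e^{-b/2}\log T$, which is large for $b$ somewhat below $2\log\log T$ and small for $b$ somewhat above it. In the first case the left side of (2) is close to $b$, and in the second the right side is close to $b+1$.

The main theorem, with all its constants, is obtained by substituting values of $b$ in (2). We also reprove the threshold form of the optimal policy, and determine the order of the threshold. We use no result of the original paper, and we do not revisit its numerical algorithm.

### 1.3 Related Work

The proof of Azar et al. (2016) adapts the classical proof of the Law of the Iterated Logarithm, and works with the hindsight maximum $\max_{t\le T}S_t^2/t$. For the upper bound it takes a fine geometric partition of time, treats the endpoints by a union bound and the gaps by Lévy's inequality, and integrates the resulting tail bound. For the lower bound it takes a second, coarse partition, finds a large increment by independence, and shows that the earlier part of the walk does not cancel it.

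Corenflos (2026), for a related stopping problem in forward time, gives a compact version of the upper estimate by Doob's inequality on geometric blocks. His lower bound also uses a geometric grid. Blocks can be traded for mixtures of exponential martingales (Robbins and Siegmund (1970), Balsubramani (2014)). Graversen and Peskir (2000) use Itô calculus to bound the Brownian analogue of the maximum up to constant factors. The limit law of the maximum is due to Darling and Erdős (1956).

The ingredients of our argument are familiar. Bounding a stopping problem by a dominating supermartingale goes back to Snell (1952). Payments that accrue above a boundary appear in the early exercise premium of American options (Kim (1990), Jacka (1991)). Splitting a reward into a level and an excess is the device of Lai and Robbins (1976) and of the prophet inequality of Samuel-Cahn (1984). Our lower bound is a variant of the classical estimate of hitting probabilities by expected occupation times. The monotonicity we use is the one-dimensional case of Anderson (1955), and Glynn and Infanger (2022) study how such monotonicity passes to accumulated rewards. We have not found the comparison (2) in the literature.

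### 1.4 Paper Organization

Section 2 states the model, and Section 3 describes one step of the reward process. Section 4 derives the threshold policy. Section 5 proves the main theorem, and Section 6 concludes. The Appendix treats the conjecture on the threshold, and is not needed for the main theorem.

## 2 Model

### 2.1 Expert information and goal

**Problem 1** (Canonical Problem of Azar et al. (2016)). *Let $S_t$ be the sum of the first $t$ terms of an i.i.d. $N(0,1)$ sequence. The expert sees $S_T,S_{T-1},\dots,S_1$, in this order. He stops once, and stopping at $t$ pays $R_t:=S_t^2/t$. His optimal expected reward is denoted by $\Psi(T)$.*

### 2.2 Preliminaries

Throughout, $Z$ is a standard normal variable with density $\varphi$, and logarithms are natural. For a function $f$ on $[0,\infty)$ we write $\langle f\rangle:=\mathbb E f(Z^2)$. We say that $f$ has *slopes in* an interval if all its difference quotients lie in that interval.

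**Lemma 2.1.** *For $b\ge0$,*

$$\sqrt{\frac{2}{b+4}}\;e^{-b/2}\ \le\ \mathbb E(Z^2-b)^+\ \le\ e^{-b/2}.$$

*Proof.* By the formula for the density of $Z^2$,

$$e^{b/2}\,\mathbb E(Z^2-b)^+=\int_0^\infty\frac{u\,e^{-u/2}}{\sqrt{2\pi(b+u)}}\,du .$$

This decreases in $b$ and equals $\mathbb EZ^2=1$ at $b=0$. Since $ue^{-u/2}/4$ is a probability density with mean $4$, Jensen's inequality shows that it is at least $4/\sqrt{2\pi(b+4)}\ge\sqrt{2/(b+4)}$. $\square$

## 3 The Expert's Optimization Problem

For $t\ge2$, the normal variable $S_{t-1}-(1-1/t)S_t$ has variance $1-1/t$. It is uncorrelated with $S_t,\dots,S_T$, and hence independent of them. So, given the expert's observations at time $t$, with $R_t=r$, the expectation of $f(R_{t-1})$ is

$$P_tf(r):=\mathbb E\, f\Big(\big(\sqrt{(1-1/t)\,r}+Z/\sqrt t\,\big)^2\Big). \tag{3}$$

We define $P_1$ by the same formula. We apply $P_t$ only to continuous functions of at most linear growth, and we write $r$ also for the identity function.

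By backward induction, the optimal expected reward given $R_t=r$ is

$$V_t(r)=\max\{r,\ P_tV_{t-1}(r)\},\qquad V_0:=0. \tag{4}$$

Stopping is optimal exactly when $V_t(r)=r$, and $\Psi(t)=\langle V_t\rangle$.

**Lemma 3.1.** *For every $t\ge1$:*

*(a) $\langle P_tf\rangle=\langle f\rangle$.*

*(b) $P_tr=(1-1/t)\,r+1/t$.*

*(c) If $f$ has slopes in $[0,1]$, then $P_tf$ has slopes in $[0,1-1/t]$.*

*Proof.* Part (a) is immediate for $t=1$. For $t\ge2$ it holds because $R_t$ and $R_{t-1}$ are both distributed as $Z^2$. For (b), expand the square in (3).

For (c), note that for $a,u\ge0$,

$$\frac{d}{da}\Pr\big[|a+Z|>u\big]=\varphi(u-a)-\varphi(u+a)\ge0 .$$

Thus the argument of $f$ in (3) is stochastically increasing in $r$, and $P_t$ preserves non-decreasing functions. Apply this to both $f$ and $r-f$, and use (b). $\square$

## 4 A Threshold is Optimal

The following is Proposition 4.2 of Azar et al. (2016).

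**Proposition 4.1.** *For every $t$ there is a finite $\theta(t)\ge0$ such that stopping at $t$ is optimal if and only if $|S_t|\ge\theta(t)$.*

*Proof.* By (4), Lemma 3.1(c) and induction, every $V_t$ has slopes in $[0,1]$. Hence the advantage of stopping, $r-P_tV_{t-1}(r)$, has slopes in $[1/t,1]$. It is non-positive at $r=0$, so it has a unique zero $r_t\ge0$, and it is non-negative exactly for $r\ge r_t$. Take $\theta(t)=\sqrt{t\,r_t}$. $\square$

## 5 Bounds on the Optimal Reward

We now state the main theorem of Azar et al. (2016). Write $L:=\log\log T$.

**Proposition 5.1.** *If $\epsilon>0$ and $T>10$, then*

$$\Psi(T)\le 2(1+\epsilon)L+\gamma_1 ,$$

*and if $0<\epsilon<1/2$ and $T>16$, then*

$$\Psi(T)\ge(1-\gamma_2)\,2(1-\epsilon)L .$$

*Here*

$$\gamma_1:=\frac{12\,(\log T)^{-\epsilon/2}}{\log\Big(1+\frac{(\sqrt{1+\epsilon}-\sqrt{1+\epsilon/2})^2}{1+\epsilon/2}\Big)},$$

$$\gamma_2:=\exp\bigg(-\frac{(\log T)^{\epsilon/4-\epsilon^2/64}}{\big((1-\epsilon/8)\sqrt{2L}+2\big)\log(20/\epsilon^2)}\bigg)+(\log T)^{-\epsilon/8}.$$

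We first prove the two halves of (2). Fix $T\ge1$ and $b>0$. The expected remaining income of the agent of Section 1.2, given $R_t=r$, is

$$h_t(r):=\frac{(r-b)^+}{t}+P_th_{t-1}(r),\qquad h_0:=0. \tag{5}$$

By Lemma 3.1(a) and (1), $\langle h_t\rangle\le\langle h_T\rangle=A$ for $t\le T$.

The idea of the upper bound is that waiting one period lowers the reward by at most $r/t$ on average. When $r>b+1$, this loss is covered by $b+1$ times the agent's payment.

**Lemma 5.1.** $\Psi(T)\le(b+1)(A+1)$.

*Proof.* Let $u_t:=(b+1)(h_t+1)$. We show by induction that $u_t\ge V_t$, the case $t=0$ being clear. By (5) and the induction hypothesis,

$$u_t(r)\ge\frac{(b+1)(r-b)^+}{t}+P_tV_{t-1}(r).$$

In view of (4), it remains to check that $u_t(r)\ge r$. For $r\le b+1$ this holds because $h_t\ge0$. For $r>b+1$, the first term on the right is at least $r/t$. The second is at least $(1-1/t)r$, trivially if $t=1$, and otherwise by $V_{t-1}\ge r$ and Lemma 3.1(b). This completes the induction, and so $\Psi(T)\le\langle u_T\rangle=(b+1)(A+1)$. $\square$

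The idea of the lower bound is that the agent earns nothing until the reward exceeds $b$. At that moment, his expected remaining income is at most $A$ plus the reward that the expert can take at once.

**Lemma 5.2.** $\Psi(T)\ge bA/(b+A)$.

*Proof.* By induction, $h_t$ has slopes in $[0,1]$, since the two terms in (5) have slopes in $[0,1/t]$ and $[0,1-1/t]$. Therefore, for $t\le T$,

$$h_t(r)\le r+h_t(0)\le r+\langle h_t\rangle\le r+A .$$

Let $c:=1+A/b$. We show by induction that $h_t\le cV_t$ for $t\le T$, the case $t=0$ being clear. If $r>b$, then

$$h_t(r)\le r+A\le cr\le cV_t(r).$$

If $r\le b$, then

$$h_t(r)=P_th_{t-1}(r)\le cP_tV_{t-1}(r)\le cV_t(r).$$

Averaging at $t=T$ gives $A\le c\,\Psi(T)$, which is the claim. $\square$

What remains is to choose $b$ and match the stated constants.

*Proof of Proposition 5.1.* For $T>10$, the harmonic sum in (1) lies between $\log T=e^L$ and $1+\log T\le\frac32e^L$. By Lemma 2.1,

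$$\sqrt{\frac2{b+4}}\;e^{L-b/2}\ \le\ A\ \le\ \frac32\,e^{L-b/2}. \tag{6}$$

*Upper bound.* Take $b=2(1+\epsilon)L-1>0$. Then $A\le\frac52e^{-\epsilon L}$, and Lemma 5.1 gives

$$\Psi(T)\le2(1+\epsilon)L+5(1+\epsilon)L\,e^{-\epsilon L}. \tag{7}$$

Since $\epsilon L\le e^{\epsilon L/2}$, the last term is at most $5(1+1/\epsilon)e^{-\epsilon L/2}$. The denominator of $\gamma_1$ is at most $\epsilon/(2+\epsilon)$, because $\log(1+v)\le v$ and $(\sqrt u-\sqrt v)^2\le u-v$ for $u\ge v\ge0$. Hence $\gamma_1\ge12(1+2/\epsilon)e^{-\epsilon L/2}$, which is larger.

*Lower bound.* Take $b=2(1-\epsilon)L$. By Lemma 5.2 it suffices to show that $1/(1+A/b)\le\gamma_2$. Put $z:=e^{\epsilon L/8}\ge1$ and $x:=z^2/\sqrt{b+4}$. Then

$$A/b\ge x^3z^2\qquad\text{and}\qquad\gamma_2\ge e^{-x/2}+1/z .$$

The first inequality follows from (6). The second uses $(1-\epsilon/8)\sqrt{2L}+2\ge\sqrt b+2\ge\sqrt{b+4}$ and $\log(20/\epsilon^2)\ge2$. There are three cases.

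- If $x\ge1$, then $1/(1+A/b)\le1/z\le\gamma_2$.
- If $1/z\le x<1$, then $1/(1+A/b)\le1/(1+x)\le1-x/2\le\gamma_2$.
- If $x<1/z$, then $\gamma_2\ge1-x/2+x\ge1$. $\square$

For $L\ge4$, Corollary 5.1 of Azar et al. (2016) places $\Psi(T)-2L$ between $-32\log L-8$ and $8\log L+6$. We obtain a narrower interval.

**Corollary 5.1.** *For $L\ge4$,*

$$-5\log L-4\ \le\ \Psi(T)-2L\ \le\ 2\log L+7 .$$

*In particular, $\Psi(T)/(2\log\log T)\to1$ as $T\to\infty$.*

*Proof.* For the upper bound take $\epsilon=(\log L)/L\le1/e$ in (7). For the lower bound take $b=2L-5\log L$, so that $0<b\le2L-4$. Then $A\ge L^2$ by (6), and Lemma 5.2 gives $\Psi(T)\ge b-b^2/A\ge b-4$. $\square$

Azar et al. (2016) bound the threshold by $t\sqrt{3\log\log T}$ for large $T$, and conjecture its true order in their equation (18). The following proposition, proved in the Appendix, confirms the conjecture.

**Proposition 5.2.** *For every $T\ge1$,*

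$$\Psi(T)-1\le\theta^2(T)/T\le100\,\Psi(T).$$

*Consequently $\theta(t)=\Theta(\sqrt{t\log\log t})$.*

## 6 Discussion

### 6.1 Conclusions

The expert's problem concerns stopping rules, and can be solved without estimating the hindsight maximum of the walk. The reward keeps the same distribution at all times, and reverts to its mean at rate $1/t$. Summing this rate gives one logarithm, and inverting the tail of $Z^2$ gives the other.

The proof of Lemma 5.2 applies unchanged to the value of the policy "stop at the first reward above $b$". So both of our lower bounds are achieved by comparing $S_t^2/t$ with a level that does not vary in time.

### 6.2 Other Processes

Proposition 4.1 and Lemmas 5.1 and 5.2 use the Gaussian assumption only through the Markov property and Lemma 3.1. They hold for any non-negative Markov reward process with the three properties in that lemma, with its common marginal distribution in place of that of $Z^2$.

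### 6.3 Future Work

We have not optimized the coefficients of $\log L$ in Corollary 5.1, or the factor $100$ in Proposition 5.2. We expect that $\theta^2(T)/T-\Psi(T)$ is bounded, but have not proved this.

## A Proof of Proposition 5.2

*Proof.* Let $K:=\Psi(T)$. By (4) and Lemma 3.1(a), $\Psi$ is non-decreasing, so $K\ge\Psi(1)=1$. Since $V_t$ has slopes in $[0,1]$, we have $\Psi(t)-1\le V_t(0)\le\Psi(t)$. Hence

$$\theta^2(T)/T=r_T=V_T(r_T)\ge V_T(0)\ge K-1,$$

which is the lower bound. The same facts give $V_t(r)\le r+K$ for $t\le T$.

For the upper bound, let $\beta:=10\sqrt K$ and $w(x):=((\beta-x)^+)^2$. On the real line, $w$ is convex and non-increasing, and $w'$ is $2$-Lipschitz. We claim that

$$V_t(x^2)\le x^2+w(x)\qquad\text{for }x\ge0,\ 1\le t\le T. \tag{8}$$

Taking $x=\beta$ then shows that stopping is optimal at $R_T=\beta^2$, so that $r_T\le100K$.

Inequality (8) is clear for $t=1$. It also holds whenever $x\le0.9\beta$, since then $w(x)\ge K$. So let $t\ge2$ and $x>0.9\beta$, and assume (8) for $t-1$. We have

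$$
\begin{aligned}
\mathbb E\,w\big(\big|\sqrt{1-1/t}\;x+Z/\sqrt t\,\big|\big)
&\le\mathbb E\,w\big((1-1/t)x+Z/\sqrt t\,\big)\\
&\le w\big((1-1/t)x\big)+\frac1t\\
&\le w(x)+\frac{2w(x/2)+1}{t}.
\end{aligned}
$$

The three steps use, in order, monotonicity, Taylor's formula, and convexity with $(1-1/t)x=(1-2/t)x+(2/t)(x/2)$. Together with Lemma 3.1(b), this gives

$$P_tV_{t-1}(x^2)\le x^2+w(x)+\frac{2+2w(x/2)-x^2}{t}.$$

The last numerator is at most $(0.02+0.605-0.81)\beta^2<0$. By (4), inequality (8) holds for $t$.

The order of $\theta(t)$ now follows from Corollary 5.1. $\square$
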